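\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\DK}{\Delta_K}

\title[Ample excess and $K$-cones: short proofs]{Ample excess and $K$-cones of non infinitely often $K$-trivial reals: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How complex must a real be if it is not infinitely often (i.o.) $K$-trivial, and what lies $K$-below it? Barmpalias and Liu proved four results on these questions, using three online constructions of Kraft functions and the theory of Solovay functions. We prove all four at full strength without these tools.
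\begin{enumerate}
\item Their ample excess lemma states that $\sum_n 2^{-(K(x\uhr n)-\log_2 n)}<\infty$ unless $x$ is i.o.\ $K$-trivial with a constant that depends only on the universal machine. We obtain it in a few lines by writing a program into the digits of a length.
\item A union bound and a counting argument give a non i.o.\ $K$-trivial real with only countably many non i.o.\ $K$-trivial reals below it. They also give a minimal pair of non i.o.\ $K$-trivial reals.
\item Padding with zeros gives non i.o.\ $K$-trivial reals with uncountable lower cones for which $\inf_{m\ge n}(K(x\uhr m)-K(m))$ grows arbitrarily slowly.
\end{enumerate}
The deepest fact used is the textbook symmetry of information.
\end{abstract}

\maketitle

\section{Introduction}

What can be said about a real whose initial segment complexity eventually stays away from the minimum? Let $K$ be prefix-free complexity, and put
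$$\DK(\sigma):=K(\sigma)-K(|\sigma|).$$
A real $x\in2^\omega$ is \emph{$K$-trivial} if $\DK(x\uhr n)$ is bounded. It is \emph{i.o.\ $b$-$K$-trivial} if $\DK(x\uhr n)\le b$ for infinitely many $n$, and \emph{i.o.\ $K$-trivial} if this holds for some $b$. So the reals in question are those with $\DK(x\uhr n)\to\infty$.

These reals arise in the study of $K$-reducibility \cite{DHL04}, where $y\le_K x$ means that $K(y\uhr n)-K(x\uhr n)$ is bounded above. Barmpalias and Vlek \cite{BV11} showed that the lower cone $\{y:y\le_K x\}$ of an i.o.\ $K$-trivial real is countable. The converse was raised in \cite{Ba13}.

\begin{question}\label{ques}
Is every real with a countable lower $K$-cone i.o.\ $K$-trivial?
\end{question}

In their work on this question, Barmpalias and Liu \cite{BL26} proved a theorem about all non i.o.\ $K$-trivial reals and gave three constructions of such reals. Their proofs rest on three lemmas \cite[Lemmas 2.2, 2.5 and 4.1]{BL26}. Each is proved by a game in which one builds a Kraft function against the approximation of $K$, repairs it when the approximation changes, and bounds the cost of the repairs. The first lemma also needs two results on Solovay functions from \cite{BDNM15}. We know of no other proofs of the four results. The proofs below use neither games nor Solovay functions. They do not settle Question~\ref{ques}.

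\subsection{Main results}

Throughout, $K=K_U$ for a fixed universal prefix-free machine $U$. Let $x,y$ be two reals, or two strings of equal length. As in \cite{BL26}, we call $y$ a \emph{$c$-solution} to $x$ if $K(y\uhr n)\le K(x\uhr n)+c$ at every length $n$, and we write $Y_c(x)$ for the set of these $y$. The four statements below are due to Barmpalias and Liu. Our contribution is their proofs.

The theorem is a counterpart of the ample excess lemma of Miller and Yu \cite{MY08} for 1-random reals.

\begin{theorem}[{\cite[Theorem 1.5]{BL26}}]\label{thm:ample}
There is a constant $b_U$, depending only on $U$, such that if $b\ge b_U$ and $x$ is not i.o.\ $b$-$K$-trivial, then
$$\sum_{n\ge1}2^{-(K(x\uhr n)-\log_2 n)}<\infty .$$
Hence the series converges for every non i.o.\ $K$-trivial $x$.
\end{theorem}

The next two results make sets of solutions small. The second of them strengthens the minimal pair theorem of Csima and Montalb\'an \cite{CM06}.

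\begin{proposition}[{\cite[Proposition 1.2]{BL26}}]\label{prop:few}
For some non i.o.\ $K$-trivial $x$, each set $Y_c(x)$ has only finitely many non i.o.\ $K$-trivial members. So only countably many non i.o.\ $K$-trivial reals are $K$-below $x$.
\end{proposition}

\begin{proposition}[{\cite[Proposition 1.3]{BL26}}]\label{prop:pair}
For some non i.o.\ $K$-trivial $x_0$ and $x_1$, each set $Y_c(x_0)\cap Y_c(x_1)$ is finite and consists of $K$-trivial reals.
\end{proposition}

The last result makes the set of solutions large while $\DK$ diverges slowly.

\begin{proposition}[{\cite[Proposition 1.4]{BL26}}]\label{prop:slow}
Let $c$ be sufficiently large depending on $U$, and let $h:\omega\to\omega$ be nondecreasing and unbounded. Then there is a non i.o.\ $K$-trivial $x$ such that $Y_c(x)$ is uncountable and $\inf_{m\ge n}\DK(x\uhr m)\le h(n)$ for all large $n$.
\end{proposition}

Two arguments replace the three games. To \emph{find} a drop of $\DK$ along a given real, we write a program for a long prefix into the $\ell$ free binary digits of a length $n$. The program is allowed to use a shortest description of $\ell$, which by symmetry of information costs nothing beyond $K(n)$. To \emph{create} a drop, we write the digits of a random length $n$ into the real and pad with zeros. A union bound shows that, with probability at least $1/2$, $\DK$ never falls too far.

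Letting a length carry information about a prefix is an old device, going back to Martin-L\"of \cite{ML71}. An early relative of Theorem~\ref{thm:ample} is Herbert's result \cite{He14} that $\DK(x\uhr n)\le\log\log n+O(1)$ implies i.o.\ $K$-triviality. Wang \cite[Section 10]{Wa26} shows that a real which vanishes on infinitely many intervals $[\ell,2^{\ell+1})$ is i.o.\ $K$-trivial, and our padded strings have a similar shape. From \cite{BL26} we keep the following ideas, although we assume none of its lemmas:
\begin{itemize}
\item summing over dyadic blocks from a lower bound $\ell+K(\ell)$;
\item conditions, and the pigeonhole step for strings with disjoint solution sets;
\item extending the two sides of a minimal pair in turn;
\item using eventually-zero solutions, named by lengths, and runs of zeros for slow growth.
\end{itemize}

Section~\ref{sec:ample} contains the whole proof of Theorem~\ref{thm:ample}. Propositions~\ref{prop:few} and~\ref{prop:pair} are proved in Section~\ref{sec:small}, and Proposition~\ref{prop:slow} in Section~\ref{sec:slow}. Each of these two sections uses one technical lemma, proved in Section~\ref{sec:tech}.

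\subsection{Notation and standard facts}\ \\

\noindent\textbf{Strings and constants.}
We write $\preceq$ for the prefix relation and $[\sigma]$ for the set of reals extending $\sigma$. Let $I_\ell$ be the set of integers in $[2^\ell,2^{\ell+1})$. Logarithms are binary, and measure is Lebesgue measure. Constants in $O(\cdot)$ depend only on $U$ and on any subscripts shown.

\medskip
\noindent\textbf{Complexity.}
All the facts listed here are standard; see \cite{DH10}. We freely use Kraft's inequality, subadditivity, and the fact that computable maps raise (conditional) complexity by at most a constant. We also use $K(\ell)\le2\log\ell+O(1)$ for $\ell\ge1$, and $K(n)\le\ell+K(\ell)+O(1)$ for $n\in I_\ell$. Almost every real $R$ is \emph{1-random}, that is, $K(R\uhr n)\ge n-O_R(1)$. Such reals are not i.o.\ $K$-trivial.

Let $u^*$ be the first shortest program for $u$. \emph{Symmetry of information} \cite{Ga74,Ch75} is the identity
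$$K(u,v)=K(u)+K(v\mid u^*)+O(1).$$
In particular, for a fixed partial computable $f$,\footnote{We recall the proof of the nontrivial inequality. By minimality of $K$ there is $e$ with $\sum_{f(v)=u}2^{-K(v)}\le2^{e-K(u)}$ for all $u$. Given a program $q$ for $u$, approximate the weights $2^{|q|-e-K(v)}$, $v\in f^{-1}(u)$, from below for as long as their total is at most $1$. For $q=u^*$ this never stops. So $K(v\mid u^*)\le K(v)-K(u)+O(1)$ by minimality of conditional complexity.}
\begin{equation}\label{eq:soi}
K(v)=K(u)+K(v\mid u^*)+O(1)\qquad\text{whenever } f(v)=u.
\end{equation}
By Kraft's inequality, $\sum_{f(v)=u}2^{-K(v)}=O(2^{-K(u)})$. If $f$ cuts a string with length in $I_\ell$ down to length $2^\ell$, this says
\begin{equation}\label{eq:block}
\sum_{\sigma\succeq\tau,\ |\sigma|\in I_\ell}2^{-K(\sigma)}=O(2^{-K(\tau)})\qquad\text{whenever }|\tau|=2^\ell .
\end{equation}
If $f(\sigma)=|\sigma|$, it gives Chaitin's counting bound: there is an integer $C\ge1$ such that for all $n$ and $a$,
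\begin{equation}\label{eq:count}
\text{at most $C2^a$ strings $\sigma$ of length $n$ have }\DK(\sigma)\le a .
\end{equation}
Thus $|Y_c(\sigma)|\le C2^{\DK(\sigma)+c}$. It follows that $Y_c(x)$ is finite when $x$ is i.o.\ $K$-trivial.

\section{The ample excess lemma}\label{sec:ample}

We derive Theorem~\ref{thm:ample} from the following lemma, which takes the place of the game in \cite[Lemma 4.1]{BL26}.

\begin{lemma}\label{lem:digits}
There is a constant $b_U$ with the following property. If $|\rho|=2^{\ell+1}$ and $K(\rho\mid\ell^*)\le\ell$, then $\DK(\rho\uhr n)\le b_U$ for some $n\in I_\ell$.
\end{lemma}

\begin{proof}
Let $q$ be a program of length at most $\ell$ that produces $\rho$ from $\ell^*$. Let $n\in I_\ell$ have binary expansion $1q0^{\ell-|q|}$. Given $\ell^*$, the only prefix of $q0^{\ell-|q|}$ that is a halting program is $q$. So from $\ell^*$ and $n$ we can compute $q$, then $\rho$, and then $\rho\uhr n$. Both $\rho\uhr n$ and $n$ determine $\ell$. Applying \eqref{eq:soi} to each of them, we get
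\[
\DK(\rho\uhr n)=K(\rho\uhr n\mid\ell^*)-K(n\mid\ell^*)+O(1)\le O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
We have $\DK(x\uhr n)>b_U$ for all large $n$. Put $\rho_\ell=x\uhr2^{\ell+1}$. For all large $\ell$, Lemma~\ref{lem:digits} gives $K(\rho_\ell\mid\ell^*)>\ell$, so $K(\rho_\ell)\ge\ell+K(\ell)-O(1)$ by \eqref{eq:soi}. For these $\ell$, \eqref{eq:block} gives
$$\sum_{n\in I_{\ell+1}}n\,2^{-K(x\uhr n)}\le2^{\ell+2}\cdot O(2^{-K(\rho_\ell)})=O(2^{-K(\ell)}).$$
Since $\sum_\ell2^{-K(\ell)}\le1$, the series converges.
\end{proof}

We record two consequences for later use. The second is the constant complexity return of \cite{BL26}.

\begin{corollary}\label{cor}
If $y$ is not i.o.\ $K$-trivial, then $K(y\uhr2^\ell)\ge\ell$ for all large $\ell$. If $y$ is $K$-trivial, then it is i.o.\ $b_U$-$K$-trivial.
\end{corollary}

\begin{proof}
The term of the series for $y$ at $n=2^\ell$ is $2^{\ell-K(y\uhr2^\ell)}$. In the first case it tends to $0$. In the second case $K(y\uhr2^\ell)\le K(\ell)+O_y(1)$, so the series diverges.
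\end{proof}

\section{Small sets of solutions}\label{sec:small}

Here we prove Propositions~\ref{prop:few} and~\ref{prop:pair}. For a string $\rho$ and $b\in\omega$, consider the closed set
$$[\rho,b]:=\{x\in[\rho]:\DK(x\uhr n)\ge b\text{ for all }n\ge|\rho|\}.$$
We call $p=(\rho,b)$ a \emph{condition}, with \emph{stem} $\rho$ and \emph{threshold} $b$, if $[p]:=[\rho,b]$ has positive measure. Write $\sigma\in p$ if $\sigma\succeq\rho$ and $[p]\cap[\sigma]$ has positive measure. In that case $(\sigma,b)$ is a condition with $[\sigma,b]=[p]\cap[\sigma]$, and $\sigma$ has extensions in $p$ of every greater length. A \emph{path} of $p$ is a real all of whose prefixes of length at least $|\rho|$ are in $p$.

For each $b$, the countably many sets $[\rho,b]$ cover the 1-random reals, so conditions exist. The same argument, applied to the 1-random members of $[p]\cap[\sigma]$, shows that thresholds can be raised:
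\begin{equation}\label{eq:raise}
\begin{gathered}
\text{if $\sigma\in p=(\rho,b)$, there is a condition $(\tau,b+1)$}\\
\text{with $\tau\succ\sigma$ and $[\tau,b+1]\subseteq[p]$.}
\end{gathered}
\end{equation}
If $[p_0]\supseteq[p_1]\supseteq\cdots$ and the stem lengths and thresholds tend to infinity, then the union of the stems lies in every $[p_s]$. It is therefore not i.o.\ $K$-trivial.

The next lemma supplies drops of $\DK$ inside a condition, either at many lengths or above many strings at one length. It is proved in Section~\ref{sec:pad}.

\begin{lemma}\label{lem:pad}
Let $p$ be a condition with threshold $b$, and let $N=10C2^b$.
\begin{enumerate}
\item There is $a\in\omega$ such that for every large $\ell$ there are a set $G_\ell\subseteq I_\ell$ with $|G_\ell|\ge2^{\ell-1}$ and pairwise incomparable strings $\sigma_n\in p$, for $n\in G_\ell$, with $|\sigma_n|=n$ and $\DK(\sigma_n)\le a$.
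\item Let $\rho_1,\dots,\rho_N\in p$ be distinct strings of length $m$. For some $n>m$, at least $N/2$ of them have an extension $\sigma\in p$ of length $n$ with $\DK(\sigma)\le\log N+O(1)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{An observation.}
Fix $p$ and $c$, and take $a$, $G_\ell$ and $\sigma_n$ from part (1). For a string $\tau$ of length $2^\ell$, let $\nu(\tau)$ be the number of $n\in G_\ell$ such that $\tau$ has an extension in $Y_c(\sigma_n)$. Each such extension has complexity at most $K(n)+a+c\le\ell+K(\ell)+O_{p,c}(1)$. So \eqref{eq:block} gives
\begin{equation}\label{eq:nu}
\nu(\tau)=O_{p,c}\big(2^{\,\ell+K(\ell)-K(\tau)}\big).
\end{equation}
Both propositions come from this inequality.

\subsection{Countably many non i.o.\ $K$-trivial solutions}

By Corollary~\ref{cor}, we only need to count solutions whose prefix of length $2^\ell$ has complexity at least $\ell$. For $|\sigma|\ge2^\ell$, put
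$$Y_c^\ell(\sigma):=\{y\in Y_c(\sigma):K(y\uhr2^\ell)\ge\ell\}.$$

\begin{lemma}\label{lem:few}
Let $p$ be a condition and $c\in\omega$. For every large $\ell$ there is $\sigma\in p$ with $|\sigma|\ge2^\ell$ and $|Y_c^\ell(\sigma)|=O(2^c)$. The implied constant depends only on $U$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:pad}. For $n\in G_\ell$ let $S_n=\{y\uhr2^\ell:y\in Y_c^\ell(\sigma_n)\}$. By \eqref{eq:count}, $|S_n|\le C2^{a+c}$. By \eqref{eq:nu}, a given string belongs to $S_n$ for only $O_{p,c}(2^{K(\ell)})=O_{p,c}(\ell^2)$ indices $n$. So each $S_n$ meets $S_{n'}$ for only $O_{p,c}(\ell^2)$ indices $n'$. There are at least $2^{\ell-1}$ indices. Hence for large $\ell$ we can greedily pick distinct $n_1,\dots,n_N\in G_\ell$ such that the sets $S_{n_i}$ are pairwise disjoint.

Extend each $\sigma_{n_i}$ to some $\rho_i\in p$ of length $2^{\ell+1}$. These strings are distinct. By Lemma~\ref{lem:pad}(2), at least $N/2$ of them have extensions $\tau_i\in p$ of a common length with $\DK(\tau_i)\le\log N+O(1)$. The sets $Y_c^\ell(\tau_i)$ are pairwise disjoint, because every member of $Y_c^\ell(\tau_i)$ extends a member of $S_{n_i}$. By \eqref{eq:count}, their union has $O(N2^c)$ elements. So one of them has $O(2^c)$ elements.
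\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Let $c_0,c_1,\dots$ list every natural number infinitely often, and let $p_0$ be any condition. Given $p_s$, use Lemma~\ref{lem:few} to find $\ell_s\ge s$ and $\eta_s\in p_s$ with $|Y_{c_s}^{\ell_s}(\eta_s)|=O(2^{c_s})$. Obtain $p_{s+1}$ by applying \eqref{eq:raise} to $\eta_s$. The union $x$ of the stems is not i.o.\ $K$-trivial.

Suppose $y_1,\dots,y_k\in Y_c(x)$ are distinct and not i.o.\ $K$-trivial. Take a large $s$ with $c_s=c$. The strings $y_j\uhr|\eta_s|$ are then distinct, and by Corollary~\ref{cor} they all lie in $Y_c^{\ell_s}(\eta_s)$. Hence $k=O(2^c)$.
\end{proof}

\subsection{Common solutions of two reals}

For Proposition~\ref{prop:pair}, we approximate each $x_j$ by i.o.\ $K$-trivial reals, whose sets of $c$-solutions are finite.

\begin{lemma}\label{lem:avoid}
Let $p$ be a condition, let $c\in\omega$, and let $Z$ be a finite set of reals that are not $K$-trivial. Then $p$ has an i.o.\ $K$-trivial path $u$ with $Y_c(u)\cap Z=\emptyset$.
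\end{lemma}

\begin{proof}
Suppose that a real $y$ satisfies $y\uhr|\sigma|\in Y_c(\sigma)$ for all $\sigma\in p$. Then $\nu(y\uhr2^\ell)\ge2^{\ell-1}$ for all large $\ell$, and \eqref{eq:nu} gives
$$K(y\uhr\ell)\le K(y\uhr2^\ell)+O(1)\le K(\ell)+O_{p,c}(1).$$
So $y$ is $K$-trivial. This holds for every condition, so we can exclude the members of $Z$ one by one by extending the stem within $p$. After that, extend the stem infinitely often by Lemma~\ref{lem:pad}(2), keeping the threshold, and hence $N$, fixed. The resulting path has $\DK\le\log N+O(1)$ at infinitely many lengths.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We maintain two conditions $p_0,p_1$ and an i.o.\ $K$-trivial path $u_j$ of each $p_j$. At the start they are arbitrary. Write $W_c$ for the current value of the finite set $Y_c(u_0)\cap Y_c(u_1)$.

\smallskip
\noindent\textbf{Construction.}
At stage $s$, let $j=s\bmod2$. Choose $M$, larger than $s$ and both stem lengths, such that for all $c\le s$:
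\begin{itemize}
\item[(i)] if $y\in Y_c(u_{1-j})\setminus Y_c(u_j)$, then $y\uhr M\notin Y_c(u_j\uhr M)$;
\item[(ii)] every string in $Y_c(u_0\uhr M)\cap Y_c(u_1\uhr M)$ shares its first $s$ bits with a member of $W_c$.
\end{itemize}
All large $M$ satisfy (i), since $Y_c(u_{1-j})$ is finite, and (ii), by K\"onig's lemma. Replace the stems by $u_0\uhr M$ and $u_1\uhr M$, and raise the threshold of $p_j$ by \eqref{eq:raise}. By Lemma~\ref{lem:avoid}, replace $u_j$ by an i.o.\ $K$-trivial path of the new $p_j$ such that $Y_s(u_j)$ omits every non $K$-trivial member of $Y_s(u_{1-j})$.

\smallskip
\noindent\textbf{Verification.}
Let $x_j$ be the union of the stems of $p_j$. Both thresholds tend to infinity, so neither real is i.o.\ $K$-trivial. At the end of stage $c$, the set $W_c$ is a finite set $F_c$ of $K$-trivial reals. By (i), it gains no members later. By (ii), for every $s>c$, each $y\in Y_c(x_0)\cap Y_c(x_1)$ shares its first $s$ bits with a member of $F_c$. As $F_c$ is finite, $y\in F_c$.
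\end{proof}

\section{Slow growth with uncountably many solutions}\label{sec:slow}

For Proposition~\ref{prop:slow} we need to insert a drop of prescribed depth without losing a given eventually-zero solution. The following lemma, proved in Section~\ref{sec:drop}, does this.

\begin{lemma}\label{lem:drop}
There is a constant $d$, depending only on $U$, with the following property. Let $R$ be 1-random, let $z$ be eventually zero, and let $b\in\omega$. For infinitely many $L$ there is a 1-random $R'\succ R\uhr L$ such that
\begin{enumerate}
\item $\DK(R'\uhr k)\ge b$ and $K(z\uhr k)\le K(R'\uhr k)+d$ for all $k\ge L$;
\item $\DK(R'\uhr n)\le b+d$ for some $n>L$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Let $c\ge d$ be so large that $0^\omega$ is a $c$-solution to every real. We build 1-random reals $R_s$, finite sets $Z_s\subseteq Y_c(R_s)$ of eventually-zero reals, and numbers $b_s,m_s$ such that
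$$\DK(y\uhr k)\le b_s\quad(y\in Z_s,\ k\in\omega),\qquad\DK(R_s\uhr k)\ge b_s\quad(k\ge m_s).$$
Begin with $Z_0=\{0^\omega\}$, any 1-random $R_0$, and suitable $b_0,m_0$.

\smallskip
\noindent\textbf{Construction.}
At stage $s$ pick $y\in Z_s$, in such a way that every member of $\bigcup_sZ_s$ is picked infinitely often. Obtain $z$ from $y$ by changing the bit at a position $t\ge s$. For $k\le t$ we have $z\uhr k=y\uhr k$, and for $k>t$ we have $K(z\uhr k)\le4\log k+O_y(1)$. Since $R_s$ is 1-random, we can take $t$ so large that $z\in Y_c(R_s)$. Let $Z_{s+1}=Z_s\cup\{z\}$, and let $b_{s+1}>b_s$ bound $\DK(z\uhr k)$ for all $k$.

Apply Lemma~\ref{lem:drop} to $R_s$, $z$ and $b_s$, with an $L\ge m_s$ such that $h(L)\ge b_{s+1}+d$. Call the resulting real and length $R_{s+1}$ and $n_{s+1}$. Then $Z_{s+1}\subseteq Y_c(R_{s+1})$. Indeed, nothing has changed up to length $L$, and beyond $L$ the two inequalities in (1) take care of $Z_s$ and $z$ respectively. Finally, choose $m_{s+1}>n_{s+1}$ such that $\DK(R_{s+1}\uhr k)\ge b_{s+1}$ for all $k\ge m_{s+1}$.

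\smallskip
\noindent\textbf{Verification.}
Let $x=\bigcup_sR_s\uhr m_s$. For $m_s\le k\le m_{s+1}$ we have $\DK(x\uhr k)\ge b_s$, so $x$ is not i.o.\ $K$-trivial. The closed set $Y_c(x)$ contains $\bigcup_sZ_s$, which has no isolated points. So $Y_c(x)$ is uncountable. For $s\ge1$ and $n_s\le n\le n_{s+1}$,
\[
\inf_{m\ge n}\DK(x\uhr m)\le\DK(x\uhr n_{s+1})\le b_s+d\le h(n_s)\le h(n).\qedhere
\]
\end{proof}

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{Many drops inside a condition}\label{sec:pad}

\begin{proof}[Proof of Lemma~\ref{lem:pad}]
Let $\rho_1,\dots,\rho_N\in p$ be distinct strings of a common length $m$. In part (2) they are given. For part (1) we fix any such strings; they exist because $[p]$ has positive measure. Let $\ell\ge m$. For $n\in I_\ell$, write $1w_n$ for the binary expansion of $n$, and put
$$\sigma_{i,n}:=\rho_i\,w_n\,0^{\,n-m-\ell}.$$
This is a string of length $n$, as $m+\ell\le2^\ell\le n$. We claim that $\sigma_{i,n}\in p$ for at least half of the pairs $(i,n)$.

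Choose $i\in\{1,\dots,N\}$, $n\in I_\ell$ and $r\in2^\omega$ uniformly and independently, and let
$$X=\sigma_{i,n}\,0^{\,2^{\ell+1}-n}\,r .$$
For $k\ge m$, the string $X\uhr k$ is uniformly distributed on a set of size
$$D_k=\begin{cases}
N2^{k-m}&\text{if }m\le k<m+\ell,\\
N2^{\ell}&\text{if }m+\ell\le k\le2^{\ell+1},\\
N2^{\ell+k-2^{\ell+1}}&\text{if }k>2^{\ell+1}.
\end{cases}$$
Since $\rho_i\in p$, we can have $X\notin[p]$ only if $\DK(X\uhr k)<b$ for some $k\ge m$. So by \eqref{eq:count},
$$\Pr\big(X\notin[p]\big)\le\sum_{k\ge m}\frac{C2^b}{D_k}\le\frac{C2^b}{N}\,(2+2+1)=\frac12 .$$
Conditioned on a pair $(i,n)$ with $\sigma_{i,n}\notin p$, the event $X\notin[p]$ has probability $1$. The claim follows.

For (1), the claim gives an $i$ such that $\sigma_{i,n}\in p$ for at least half of the $n\in I_\ell$. Let $G_\ell$ be the set of these $n$, and let $\sigma_n=\sigma_{i,n}$. These strings are pairwise incomparable, because the $w_n$ are distinct. Each is computable from $n$ and one of the fixed strings $\rho_i$. So $\DK(\sigma_n)$ has a bound $a$ independent of $\ell$ and $n$.

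For (2), fix once and for all a computable list of the finite tuples of strings in which every tuple occurs infinitely often. Take $\ell\ge m$ to be an index of $(\rho_1,\dots,\rho_N)$. The claim gives an $n\in I_\ell$ such that $\sigma_{i,n}\in p$ for at least half of the $i$. Now $n$ determines $\ell$, and hence the tuple and $N$. A further $\lceil\log N\rceil$ bits specify $i$. Thus $K(\sigma_{i,n})\le K(n)+\log N+O(1)$.
\end{proof}

\subsection{One drop that preserves a solution}\label{sec:drop}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Let $d\ge b_U$. None of the $O(1)$ terms below depends on $d$, so we may fix $d$ at the end. Let $(z_L)_{L\in\omega}$ be a fixed computable list of the eventually-zero reals in which each occurs infinitely often. Take any $L$ with $z_L=z$ that is so large that $z$ vanishes from position $L$ on and $\DK(R\uhr L)>b+d$.

The real $v=(R\uhr L)10^\omega$ is computable. By Corollary~\ref{cor} there is a least $n>L$ with $\DK(v\uhr n)\le b+d$. Let $\sigma=v\uhr n$. Every real $R'\succ\sigma$ satisfies (2). For $L\le k\le n$ it also satisfies
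\begin{equation}\label{eq:keep}
\DK(R'\uhr k)\ge b+d-O(1)\quad\text{and}\quad K(z\uhr k)\le K(R'\uhr k)+O(1).
\end{equation}
The first inequality holds because $n$ is least and one more bit changes $\DK$ by $O(1)$. The second holds because $L$, and hence $z\uhr k$, can be recovered from $v\uhr k$: it is either the length or the position of the last $1$.

By Kraft's inequality, the reals $r$ with $K(r\uhr j\mid\sigma^*)<j$ for some $j$ have measure at most $1/2$. Choose $r$ outside this set such that $R'=\sigma r$ is 1-random. By symmetry of information,
$$K(\sigma)+j\le K(\sigma,r\uhr j)+O(1)\le K(R'\uhr(n+j))+K(j)+O(1).$$
So from $k=n$ to $k=n+j$, the quantity $K(R'\uhr k)$ grows by at least $j-K(j)-O(1)$, while $K(k)$ and $K(z\uhr k)$ grow by at most $K(j)+O(1)$. Since $2K(j)\le j+O(1)$, the inequalities \eqref{eq:keep} hold for all $k\ge L$, with larger constants. Taking $d$ above these constants gives (1).
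\end{proof}

\end{document}
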